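\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate,natbib,fullpage}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\an}{\textnormal{\textsc{an}}}
\newcommand{\ca}{\textnormal{\textsc{ca}}}
\newcommand{\iv}{\textnormal{\textsc{iv}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bI}{\mathbf I}

\title{\Large\bf Complete identification of a causal network with hidden confounding and invalid instruments}
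\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
This article determines which direct effects can be learned in a linear directed acyclic graph with unmeasured confounders when the targets of the instruments are unknown. The identifiability theorem of Chen, Li, Shen and Pan requires a majority of valid instruments for every variable. We assume only rank faithfulness, which holds for almost all coefficients of every graph, and give a necessary and sufficient condition for each direct effect to be identifiable. The condition needs no valid instrument and can be checked from the graph in polynomial time. It rests on a description of the sparsest equivalent acyclic models by two local moves. When every variable is known to have a valid instrument, we find the exact condition that replaces the majority rule. For unfaithful coefficients, we prove a plurality theorem that strictly contains the earlier result. A peeling algorithm estimates all identifiable effects consistently and runs in polynomial time for bounded in-degree. Without a degree bound, recovery is NP-hard under randomized reductions.
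\end{abstract}

\noindent Keywords: Causal discovery, Directed acyclic graph, Equivalence class, Identifiability, Invalid instrumental variables, Rank faithfulness.

\section{Introduction}

Instrumental variables (IVs) make it possible to learn a directed acyclic graph (DAG) even when its variables share unmeasured causes. In a gene network, for instance, genetic variants perturb expression levels and are plausibly unrelated to the confounders. The targets of a variant are seldom known, however, and a variant with several targets is an invalid IV. In this article, we ask which causal effects the data determine when nothing is assumed about the number of valid IVs.

For one exposure and one outcome, the effect is identified if the valid IVs form a majority \citep{kang2016} or a plurality \citep{hartwig2017,guo2018}. For networks without confounding, \citet{li2023} introduced a peeling algorithm that handles unknown targets. \citet{chen2024} allowed confounding and proved identifiability under a majority rule for each variable. They left open what can be learned when valid IVs are scarce. Later work has drawn on other features of the distribution. \citet{zou2025} build surrogate IVs in a partially linear model with independent instruments and a valid IV for each variable. \citet{zou2026} dispense with valid IVs by assuming heteroscedastic errors. Neither settles the question for the linear model with homoscedastic errors.

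Our methods are closest to work on linear non-Gaussian models with latent variables. Reversing every edge turns our regression matrix into part of a mixing matrix, with our primary variables in the role of the latent ones. In that setting, \citet{adams2021} characterize when the entire sparsest DAG is unique. \citet{dai2026} use transversal matroids to characterize, traverse and summarize equivalence classes of graphs that may contain cycles, up to relabeling of the latent variables. Here the labels are observed, the graphs must stay acyclic, and the target is the value of one coefficient, so a different characterization is needed. See also \citet{tramontano2024} for single effects under non-Gaussian errors, and \citet{ni2026} for latent networks with single-target IVs.

The contributions are as follows.
\begin{itemize}
\item For identification, we give a necessary and sufficient condition for each direct effect under rank faithfulness alone (Theorem \ref{thm:main}). It applies to every DAG and every pattern of targets, and it is decidable in polynomial time.
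\item For the majority rule, we give its exact replacement under rank faithfulness (Theorem \ref{thm:valid}). We also extend Theorem 1 of \citet{chen2024} to a strictly larger set of parameters without assuming rank faithfulness (Theorem \ref{thm:plurality}).
\item For discovery, we show that two local moves connect all the sparsest equivalent DAGs (Theorem \ref{thm:moves}). This leads to a consistent peeling algorithm (Theorem \ref{thm:consistency}).
\item For computation, we show that recovery is intractable without a degree bound, and that uniqueness of the sparsest model is intractable without faithfulness (Theorem \ref{thm:hard}).
\end{itemize}

Section \ref{sec:model} sets up the model and states the identifiability results. Section \ref{sec:discovery} develops the discovery method, and Section \ref{sec:theory} studies its accuracy and complexity. Section \ref{sec:discussion} discusses limitations. All proofs are in the Appendix.

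\section{Causal model with confounders and invalid instruments}\label{sec:model}

\subsection{Structural equations and representations}

Following \citet{chen2024}, let the primary variables $\bm Y\in\mathbb R^p$ and the intervention variables $\bm X\in\mathbb R^q$ satisfy
\begin{equation}\label{eq:model}
\bm Y=\bU^\top\bm Y+\bW^\top\bm X+\bm\varepsilon,\qquad \bm\varepsilon\sim N(\bm 0,\bm\Sigma),\qquad \Cov(\bm\varepsilon,\bm X)=\bm 0,
\end{equation}
where $\bU$ is acyclic. Confounding is arbitrary, so $\bm\Sigma$ is unrestricted. Throughout, we assume
\begin{itemize}
\item[(A1)] $\Cov(\bm X)$ is positive definite.
\end{itemize}
The nonzero entries of $\bU$ and $\bW$ are the edges of a DAG $\G$. Its node set $\mathcal N$ consists of the set $\X$ of intervention nodes and the $p$ primary nodes, indexed separately. For a primary node $j$, let $P_j$ be the set of all its parents, of both kinds, and let $A_j=P_j\cup\{j\}$. Let $\an(j)$ be the set of its primary ancestors. A \emph{leaf} is a primary node without children, and the \emph{targets} of $X_l$ are its children. We abbreviate $T\cup\{e\}$ and $T\setminus\{e\}$ by $T+e$ and $T-e$.

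The distribution of $(\bm X,\bm Y)$ determines the regression matrix $\bV=\bW(\bI-\bU)^{-1}$. Call $(\bU',\bW')$ a \emph{representation} of $\bV$ if $\bU'$ is acyclic and $\bW'=\bV(\bI-\bU')$. Every representation reproduces the distribution, with errors $\bm\varepsilon'=(\bI-\bU'^\top)(\bI-\bU^\top)^{-1}\bm\varepsilon$. Accordingly, a parameter is \emph{identifiable under} a set of conditions if it has the same value in all representations of $\bV$ that meet those conditions. If $\bU$ is identifiable, then so are $\bW$ and $\bm\Sigma$. Normality plays no part in identification.

Attach a vector $\bm v_e\in\mathbb R^q$ to each node $e$: the $l$th unit vector to $X_l$, and the $j$th column of $\bV$ to $Y_j$. Since $\bV=\bW+\bV\bU$, a representation is an acyclic system of equations
\begin{equation}\label{eq:vectors}
\bm v_j=\sum_{e\in P_j}\theta_{ej}\bm v_e,\qquad j=1,\ldots,p,
\end{equation}
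where the $\theta_{ej}$ are the nonzero entries of $\bU$ and $\bW$. For $T\subseteq\mathcal N$, let $\spn T$ be the span of $\{\bm v_e:e\in T\}$, and put $S_j=\spn{P_j}$. We call a set of nodes independent, or a basis, when its vectors have that property. A representation is \emph{minimal} if no representation of $\bV$ has fewer edges.

\subsection{Identifiability without valid instruments}

The pair $(\bm 0,\bV)$ is always a representation, so some restriction is unavoidable. We only exclude accidental linear dependences. Let $\rho(T)$ be the largest number of node-disjoint directed paths in $\G$ from $\X$ to $T$, where a single node counts as a path.

\begin{definition}[Rank faithfulness]
A representation is \emph{faithful} if
\begin{itemize}
\item[(F)] $\dim\spn T=\rho(T)$ for every $T\subseteq\mathcal N$.
\end{itemize}
\end{definition}

Condition (F) says that each submatrix of $\bV$ has the largest rank that the graph allows. It places no restriction on $\G$: for every DAG, it fails only on a Lebesgue null set of coefficients (Lemma \ref{lem:faithful}). Define the set of \emph{possible parents} $E_j$ as the union of the sets $P_j$ over all minimal representations of $\bV$.

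\begin{theorem}[Identifiability]\label{thm:main}
Suppose (A1) and (F) hold.
\begin{enumerate}[(A)]
\item For $k\ne j$, the effect $\mathrm U_{kj}$ is identifiable under (F) if and only if $\bm v_k\ne\bm 0$ and
\begin{equation}\label{eq:criterion}
k\notin E_j\qquad\text{or}\qquad \bm v_k\notin\spn{E_j-k}.
\end{equation}
\item The sets $E_j$ and the criterion in (A) depend only on $\G$. They can be computed from $\G$ in time polynomial in $p+q$.
\item The whole parameter $(\bU,\bW,\bm\Sigma)$ is identifiable under (F) if and only if, for every $j$, we have $\rho(P_j)=|P_j|$ and $\rho(P_j+e)=|P_j|+1$ for all $e\notin A_j$.
\end{enumerate}
\end{theorem}

The competing models in Theorem \ref{thm:main} are all the faithful ones, sparse or not. Minimality enters only through the definition of $E_j$. The second alternative in \eqref{eq:criterion} is the classical rank condition for one coefficient of a simultaneous equation, applied to the possible parents in place of known parents. Part (C) is the counterpart of the conditions of \citet{adams2021}. The main new content is in (A) and (B), which cover every graph for which (C) fails.

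\begin{example}[No valid IV]
Take the edges $Y_1\to Y_2$, $Y_1\to Y_3$ and $Y_2\to Y_3$. Let $X_1,X_2,X_3$ target $\{Y_1,Y_2\}$, let $X_4,X_5$ target $\{Y_1,Y_3\}$, and let $X_6$ target $\{Y_2,Y_3\}$. Every IV has two targets, yet the condition in (C) holds. For instance, $P_3+X_1$ is reached by $X_2\to Y_1$, $X_3\to Y_2$ and four single-node paths.
\end{example}

\begin{example}[Partial identification]
Let $P_1=\{X_1,X_2\}$, $P_2=\{Y_1,X_3,X_4\}$, $P_3=\{Y_1,Y_2\}$ and $P_4=\{Y_2,X_5\}$. By Theorem \ref{thm:moves} below, there is exactly one other minimal representation. It has $P_2'=\{Y_1,Y_3\}$ and $P_3'=\{Y_1,X_3,X_4\}$. Thus $\mathrm U_{24}$ is identifiable. The effect $\mathrm U_{12}$ is not, although the edge $Y_1\to Y_2$ appears in both graphs.
\end{example}

\subsection{Identifiability beyond the majority rule}

Let $\iv(k)$ be the set of \emph{valid} IVs of $Y_k$, whose only target is $Y_k$. Let $\ca(k)$ be the set of \emph{candidate} IVs, which target $Y_k$ and otherwise only descendants of $Y_k$. A parent $Y_k$ of $Y_j$ is \emph{unmediated} if the edge is the only directed path from $Y_k$ to $Y_j$. The conditions of \citet{chen2024} are as follows, with (A2) written in terms of $\bV$.
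\begin{itemize}
\item[(A2)] $\mathrm V_{lj}\neq0$ if $X_l$ targets an unmediated parent of $Y_j$.
\item[(A3)] $|\iv(k)|>|\ca(k)|/2$ for all $k$.
\item[(A4)] $\iv(k)\ne\emptyset$ for all $k$.
\end{itemize}
Their Theorem 1 gives identifiability under (A1)--(A3). We first ask what must be added to the weaker condition (A4). Write $k\lhd j$ if $Y_k$ has exactly one valid IV, denoted by $l_k$, and $A_k-l_k\subseteq P_j$. In particular, $Y_k$ is then a parent of $Y_j$.

\begin{theorem}[Exact replacement of the majority rule]\label{thm:valid}
Suppose (A1), (F) and (A4) hold. Then $(\bU,\bW,\bm\Sigma)$ is identifiable under (F) and (A4) if and only if
\begin{itemize}
\item[(A5)] no invalid IV has a target $k$ such that $k\lhd j$ for all its other targets $j$.
\end{itemize}
\end{theorem}

An IV that violates (A5) is an invalid candidate for a variable with a single valid IV. Hence (A3) implies (A5). So does the presence of two valid IVs for every non-leaf variable, however many invalid IVs there are.

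Since (F) is stronger than (A2), Theorems \ref{thm:main}--\ref{thm:valid} omit a null set of the parameters covered by \citet{chen2024}. The next result includes all of them.

\begin{theorem}[Pairwise plurality]\label{thm:plurality}
Under (A1), the parameter $(\bU,\bW,\bm\Sigma)$ is identifiable under the following conditions.
\begin{itemize}
\item[(B1)] $\ca(k)\neq\emptyset$ for all $k$.
\item[(B2)] If $Y_k$ is an unmediated parent of $Y_j$, then no row of $\bV$ has $k$ as its only nonzero position in $\an(j)+j$.
\item[(B3)] If $k\in\an(j)$, then $0$ is the unique most frequent value of $\mathrm W_{lj}/\mathrm W_{lk}$ over $l\in\ca(k)$.
\end{itemize}
Moreover, (A2)--(A3) imply (B1)--(B3).
\end{theorem}

Condition (B3) applies the plurality rule of \citet{guo2018} to each pair separately, so a non-leaf variable need not have any valid IV. Ties cannot be allowed: if $\bV$ has rows $(0,1),(1,1),(1,2)$, then $\mathrm U_{12}=1$ and $\mathrm U_{12}=2$ both meet (B1), (B2) and the weak form of (B3). Nor can (B2) be dropped: if $\bV$ has rows $(1,0),(0,1),(1,1),(1,1)$, then $\mathrm U_{12}=1$ and $\mathrm U_{21}=1$ each give a representation satisfying (A3).

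\begin{remark}\label{rem:merge}
No single identification rule covers both Theorem \ref{thm:main} and the majority rule at all parameter values. Let $Y_1\to Y_3\leftarrow Y_2$. Let $X_1$, $X_2$, $X_3$ target $\{Y_1,Y_3\}$, $\{Y_2,Y_3\}$, $\{Y_3\}$, respectively, and let $X_4,X_5,X_6$ target $\{Y_1,Y_2\}$. A faithful model on this graph meets the condition in Theorem \ref{thm:main}(C). Setting $\mathrm U'_{k3}=\mathrm V_{k3}/\mathrm V_{kk}$ for $k=1,2$ gives a different, unfaithful representation that satisfies (A2)--(A3).
\end{remark}

\section{Causal discovery}\label{sec:discovery}

This section assumes that $\bV$ has a faithful representation. We describe its minimal representations, and then show how to find one of them and the sets $E_j$.

\subsection{Identification of the equivalence class}

\begin{definition}[Moves]
The following moves act on a minimal representation. The new coefficients are obtained from \eqref{eq:vectors}.
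\begin{enumerate}[(A)]
\item \emph{Exchange at $j$.} Let $f\in P_j$, and let $e\notin A_j$ be a non-descendant of $j$ such that $P_j-f+e$ is a basis of $S_j$. Replace $P_j$ by $P_j-f+e$.
\item \emph{Reversal of $j\to t$.} Let $t$ be a child of $j$ with $P_t\subseteq A_j$. Put $P_t'=P_j$ and $P_j'=A_t-j$.
\end{enumerate}
\end{definition}

\begin{theorem}[Equivalence class]\label{thm:moves}
Suppose $\bV$ has a faithful representation.
\begin{enumerate}[(A)]
\item A representation is minimal if and only if it is faithful and each of its parent sets is independent.
\item Each move produces a minimal representation, and any two minimal representations are joined by a sequence of moves.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:moves} plays the role that covered edge reversals play for Markov equivalence \citep{chickering1995}. Every graph along the sequence is acyclic and has the same number of edges.

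\subsection{Identification of the possible parents}

The class can be exponentially large, so we avoid listing it. The peeling algorithm of \citet{li2023} recognizes a leaf through a valid IV. We use subspaces instead.

\begin{definition}[Removable node]
Let $\X\subseteq R\subseteq\mathcal N$. A primary node $k\in R$ is \emph{removable from $R$} if, among the subspaces $\spn T$ with $T\subseteq R-k$ and $\bm v_k\in\spn T$, one is contained in all the others. This subspace is denoted by $L_k(R)$.
\end{definition}

\begin{algorithm}[ht]
\caption{Rank peeling}\label{alg:peel}
\KwIn{The matrix $\bV$;}
Initialize $R\leftarrow\mathcal N$\;
\While{$R\ne\X$}{
Find a node $k$ that is removable from $R$\;
Choose a basis $P_k\subseteq R-k$ of $L_k(R)$, and solve \eqref{eq:vectors} for $j=k$\;
Update $R\leftarrow R-k$\;}
\KwRet{the parent sets and their coefficients}\;
\end{algorithm}

\begin{proposition}\label{prop:peel}
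Suppose $\bV$ has a faithful representation.
\begin{enumerate}[(A)]
\item Algorithm \ref{alg:peel} returns a minimal representation, whatever choices it makes.
\item Fix a primary node $j$ and a node $e\ne j$. Starting from $R=\mathcal N$, delete removable nodes other than $e$ and $j$, one at a time, until there is none. Then $e\in E_j$ if and only if $j$ is removable from the final set $R$ and $\bm 0\ne\bm v_e\in L_j(R)$.
\end{enumerate}
\end{proposition}

As in the sink elimination of \citet{dor1992}, no backtracking is needed. The reason is that a removable node can be made a leaf without losing any edge between other nodes (Lemma \ref{lem:leaf}).

\subsection{Finite-sample estimation}\label{sec:finite}

Let $d\geq\max_j|P_j|$ be a bound on the in-degree. Algorithm \ref{alg:peel} then only needs to know which sets of at most $d+1$ nodes are independent; see the proof of Theorem \ref{thm:consistency}. Subsets of $\X$ are always independent. For any other set $T$, define
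\[
\mu(T)=\min_{\|\bm y\|_1=1}\ \max_{l\in\X\setminus T}\Big|\sum_{k\in T\setminus\X}\mathrm V_{lk}y_k\Big|,
\]
where an empty maximum is zero. Then $T$ is independent exactly when $\mu(T)>0$. Given an estimate $\widehat{\bV}$, define $\widehat\mu$ in the same way, and declare $T$ independent if $\widehat\mu(T)>\delta$. Once $P_j$ is chosen, estimate $(\mathrm U_{kj})_{k\in P_j\setminus\X}$ by a minimizer $\widehat{\bm u}$ of
\begin{equation}\label{eq:fit}
\max_{l\in\X\setminus P_j}\Big|\widehat{\mathrm V}_{lj}-\sum_{k\in P_j\setminus\X}\widehat{\mathrm V}_{lk}u_k\Big|,
\end{equation}
and set the other entries of the $j$th column of $\widehat{\bU}$ to zero. Both steps reduce to linear programs.

\section{Theory}\label{sec:theory}

Let $\lambda$ be the smallest positive value of $\mu(T)$ over $|T|\le d+1$, and let $\|\cdot\|_{\max}$ denote the largest absolute entry of a matrix.

\begin{theorem}[Consistency]\label{thm:consistency}
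Suppose (A1) and (F) hold and $\|\widehat{\bV}-\bV\|_{\max}\le\delta<\lambda/2$. Then the procedure in Section \ref{sec:finite} returns the graph of a minimal representation, and hence determines which effects are identifiable. For each identifiable effect,
\[
|\widehat{\mathrm U}_{kj}-\mathrm U_{kj}|\le\frac{4\delta}{\lambda}\Big(1+\frac{\|\bV\|_{\max}}{\lambda}\Big).
\]
For fixed $d$, the running time is polynomial in $p+q$.
\end{theorem}

For example, suppose $\bm\varepsilon$ is independent of $\bm X$, and let $\widehat{\bV}$ be the least squares estimate from $n$ independent observations with a design of full rank. Given the design, its entries are unbiased and Gaussian. If their variances are at most $\sigma^2/n$, a union bound shows that $\delta=2\sigma\sqrt{\log(pqn)/n}$ bounds the error with probability at least $1-2/n^2$. Theorem \ref{thm:consistency} needs neither valid IVs nor a bound on the number of ancestors.

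One would like to remove the degree bound from Theorem \ref{thm:consistency}, and to decide uniqueness efficiently without (F). Under standard complexity assumptions, neither is possible.

\begin{theorem}[Hardness]\label{thm:hard}\
\begin{enumerate}[(A)]
\item Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm computes $\bU$ from an integer matrix $\bV$ for all models that satisfy (F) and (A4) and are identifiable under (F).
\item Given an integer representation satisfying (A2) and (A4), it is coNP-hard to decide whether it is the only minimal representation.
\end{enumerate}
\end{theorem}

Part (A) is consistent with Theorem \ref{thm:main}(B), whose input is a graph. It also locates a threshold. Under (F), two valid IVs per variable make $\bU$ the only faithful representation, by Theorem \ref{thm:main}(C) and \eqref{eq:flat} below, whereas one valid IV per variable already allows instances that are identifiable but intractable.

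\section{Discussion}\label{sec:discussion}

Under rank faithfulness, the results above decide the identifiability of every direct effect in model \eqref{eq:model}, for any supply of instruments. Invalid IVs turn out to be informative: an IV with several targets still imposes an exclusion on each variable that it does not target. We close with two limitations.
\begin{itemize}
\item The characterization is complete only under (F). For unfaithful parameters, Theorem \ref{thm:plurality} is a sufficient condition, and Remark \ref{rem:merge} and Theorem \ref{thm:hard}(B) limit what a general criterion could achieve.
\item Estimation requires the signal strength $\lambda$ to exceed the sampling error. We have not studied inference without this requirement, the identification of total effects, or numerical performance.
\end{itemize}

\appendix
\section{Appendix}

\subsection{Supporting lemmas}

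A \emph{relation} is a vector $\bm z\in\mathbb R^{\mathcal N}$ with $\sum_e z_e\bm v_e=\bm 0$. The relations form a space of dimension $p$. Given a representation, let $\bm z^j$ be the relation with entry $1$ at $j$, entries $-\theta_{ej}$ on $P_j$, and zeros elsewhere. By acyclicity, $\bm z^1,\ldots,\bm z^p$ form a basis of this space. A \emph{flat} is a subspace $L=\spn T$, and we write $N(L)=\{e:\bm v_e\in L\}$. Topological orders always list $\X$ first.

Lemmas \ref{lem:faithful}--\ref{lem:minimal} adapt standard facts on gammoids and transversal matroids \citep{bondy1971,mason1972,ingleton1973}. The matching argument in Lemma \ref{lem:minimal} is also familiar from sparse basis problems \citep{gottlieb2010,ni2026}. We include the proofs.

\begin{lemma}\label{lem:faithful}
For any representation, the following are equivalent.
\begin{enumerate}[(i)]
\item The representation is faithful.
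\item For every flat $L$, we have $|\{j:S_j\subseteq L\}|=|N(L)|-\dim L$.
\item If $\bm z=\sum_jc_j\bm z^j$ and $c_j\ne0$, then $S_j\subseteq\spn{\supp\bm z}$.
\end{enumerate}
For a fixed DAG, they hold for Lebesgue almost all coefficients.
\end{lemma}

\begin{proof}
The relations supported in $N(L)$ form a space of dimension $|N(L)|-\dim L$. This space contains each $\bm z^j$ with $S_j\subseteq L$. Both (ii) and (iii) say that these $\bm z^j$ span it for every $L$, so (ii) and (iii) are equivalent.

By Menger's theorem, $\rho(T)$ is the least size of a set $C$ that meets every path from $\X$ to $T$. For such a $C$, let $D\supseteq C\cup T$ consist of the nodes $e$ such that $C$ meets every path from $\X$ to $e$. Each node of $D\setminus C$ is primary and has all its parents in $D$. Induction along a topological order gives $\spn D=\spn C$. In particular, $\dim\spn T\le\rho(T)$.

Assume (i), and take $T=N(L)$ and $|C|=\dim L$. Then $L\subseteq\spn D=\spn C$ forces $\spn D=L$ and $D=N(L)$. The $|N(L)|-\dim L$ nodes $j\in D\setminus C$ have $S_j\subseteq L$. By the first paragraph there cannot be more such nodes, so (ii) holds.

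Assume (ii), and let $L=\spn T$. The set $C=N(L)\setminus\{j:S_j\subseteq L\}$ has $\dim L$ nodes. A path from $\X$ to $T$, followed backwards, stays in $N(L)$ until it meets $C$. It must meet $C$, since it starts in $\X$. Hence $\rho(T)\le\dim\spn T$, which gives (i).

Finally, take $\rho(T)$ disjoint paths from $\X$ to $T$. Give their edges coefficient $1$ and all other edges coefficient $0$. The vectors at their endpoints are then distinct unit vectors. So some minor of order $\rho(T)$ of $(\bm v_e)_{e\in T}$ is a nonzero polynomial in the coefficients, and its zero set is null.
\end{proof}

In Lemmas \ref{lem:minimal}--\ref{lem:leaf}, $\bV$ is assumed to have a faithful representation.

\begin{lemma}\label{lem:minimal}
Theorem \ref{thm:moves}(A) holds, and all minimal representations have the same multiset $\{S_1,\ldots,S_p\}$. If each $P_j$ in a faithful representation is replaced by a basis of $S_j$ contained in $P_j$, the result is minimal, with exactly these parent sets.
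\end{lemma}

\begin{proof}
Fix any faithful representation and put $s=\sum_j\dim S_j$. For another representation, write $\bm z'^i=\sum_jc_{ji}\bm z^j$. The matrix $(c_{ji})$ is invertible, so some permutation $\pi$ has $c_{\pi(i),i}\ne0$ for all $i$. Lemma \ref{lem:faithful}(iii) gives $S_{\pi(i)}\subseteq\spn{A_i'}=S_i'$. Therefore
\[
\sum_i|P_i'|\ge\sum_i\dim S_i'\ge s.
\]
Expanding each $\bm v_j$ in a basis contained in $P_j$ gives a representation with at most $s$ edges. Thus $s$ is the minimum, and no coefficient in these expansions vanishes. In particular, a faithful representation with independent parent sets is minimal. Conversely, a representation with $s$ edges has independent parent sets and $S_i'=S_{\pi(i)}$. It therefore inherits Lemma \ref{lem:faithful}(ii) and is faithful.
\end{proof}

We record three consequences for minimal representations. First, $A_j-e$ is a basis of $S_j$ for every $e\in A_j$, since $P_j$ is independent and its coefficients are nonzero.

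Second, each move produces a minimal representation, with exactly the stated parent sets. Indeed, a move preserves $\sum_j|P_j|$ and the property $\bm v_j\in\spn{P_j}$, so it suffices to check acyclicity. This is clear for an exchange. For a reversal of $j\to t$, take a topological order and move $t$ to just before $j$. Note that a reversal swaps $S_j$ and $S_t$, and that it is undone by the reversal of $t\to j$.

Third, by basis exchange, a sequence of exchanges at $j$ replaces $P_j$ by any basis of $S_j$ that avoids $j$ and its descendants.

\begin{lemma}\label{lem:descendant}
In a minimal representation, suppose some descendant $i$ of a primary node $k$ has $\bm v_i\in S_k$. Then $k$ has a child $t$ with $S_t\subseteq S_k$ such that $k\to t$ can be reversed after a sequence of exchanges at $k$.
\end{lemma}

\begin{proof}
Fix a topological order, and let $i$ be any descendant of $k$ with $\bm v_i\in S_k$. There is a relation $\bm z=\sum_jc_j\bm z^j$ supported in $P_k+i$ with $z_i=1$. The last $j$ with $c_j\ne0$ is the last node of $\supp\bm z$, which is $i$. Hence $S_i\subseteq S_k$ by Lemma \ref{lem:faithful}(iii), and the parents of $i$ lie in $N(S_k)$. Repeat this backwards along a path from $k$ to $i$. We obtain a child $t'$ of $k$, no later than $i$, with $S_{t'}\subseteq S_k$.

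Let $t$ be the earliest child of $k$ with $S_t\subseteq S_k$. The nodes of $P_t-k$ lie in $N(S_k)$ and precede $t$. By the previous paragraph, none of them is a descendant of $k$. Extend the independent set $P_t-k$ to a basis of $S_k$ using nodes of $P_k$, and make this basis the parent set of $k$ by exchanges. Now $P_t\subseteq A_k$.
\end{proof}

\begin{lemma}\label{lem:leaf}
Fix a minimal representation and a primary node $k$.
\begin{enumerate}[(A)]
\item The node $k$ is removable from $\mathcal N$ if and only if $\{S_i:k\in A_i\}$ has a smallest member, which is then $L_k=L_k(\mathcal N)$. In particular, a leaf $k$ is removable, with $L_k=S_k$.
\item If $k$ is removable, a sequence of moves makes $k$ a leaf and keeps every edge not incident to $k$.
\item If $k$ is removable, the matrix $\bV^-$ obtained by deleting column $k$ has a faithful representation. Deleting $k$ from a minimal representation of $\bV$ in which $k$ is a leaf gives a minimal representation of $\bV^-$. Conversely, any minimal representation of $\bV^-$ extends to one of $\bV$ by taking for $P_k$ any basis of $L_k$ in $\mathcal N-k$.
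\end{enumerate}
\end{lemma}

\begin{proof}
For (A), if $k\in A_i$, then $S_i=\spn{A_i-k}$ is one of the subspaces in the definition of removability. Conversely, let $k\notin T$ and $\bm v_k\in\spn T$. Take a relation $\sum_ic_i\bm z^i$ supported in $T+k$ with entry $1$ at $k$. Some $i$ has $c_i\ne0$ and $k\in A_i$, and Lemma \ref{lem:faithful}(iii) gives $S_i\subseteq\spn T$. This proves (A).

For (B), suppose $k$ has a child. There are two cases.

\emph{Case 1: some child $t$ has $S_k\subseteq S_t$.} Since $\bm v_k\in\spn{P_k}$ and $\bm v_k\notin\spn{P_t-k}$, some $e\in P_k$ has $\bm v_e\notin\spn{P_t-k}$. The node $e$ is an ancestor of $t$, and $P_t-k+e$ is a basis of $S_t$. This exchange at $t$ leaves $S_k$ unchanged and removes a child of $k$.

\emph{Case 2: no child $t$ has $S_k\subseteq S_t$.} By (A), the smallest member of $\{S_i:k\in A_i\}$ then belongs to a child $i$, so $\bm v_i\in S_i\subseteq S_k$. Lemma \ref{lem:descendant} gives a child $t$ with $S_t\subseteq S_k$, and the inclusion is strict in this case. Perform the exchanges at $k$ and reverse $k\to t$. The new $S_k$ is the old $S_t$, so $\dim S_k$ drops. The new parent set of $t$ contains the old $P_t-k$.

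Both cases keep every edge not incident to $k$. Both lower the pair consisting of $\dim S_k$ and the number of children of $k$ in lexicographic order. Hence $k$ is a leaf after at most $(q+1)p$ rounds.

For (C), a minimal representation with $k$ as a leaf exists by (B). Deleting a leaf changes neither $\rho(T)$ nor $\spn T$ for $T\subseteq\mathcal N-k$. The result is thus faithful with independent parent sets, and it is minimal by Lemma \ref{lem:minimal}. By (A), it has $\dim L_k$ fewer edges. The converse follows by counting edges.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:moves} and Proposition \ref{prop:peel}}

\begin{proof}[Proof of Theorem \ref{thm:moves}]
It remains to join two minimal representations $\G$ and $\G'$. We use induction on $p$, the case $p=0$ being empty. Let $k$ be a leaf of $\G'$. By Lemma \ref{lem:leaf}, $k$ is removable, and after some moves it is a leaf of $\G$ as well. Delete $k$ from both. By induction, the remaining representations are joined by moves, and these are still moves when the leaf $k$ is present. Finally, $P_k$ and $P_k'$ are both bases of $L_k$, so exchanges at $k$ join them.
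\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:peel}]
A minimal representation has a leaf, so a removable node exists. Part (A) now follows by induction from Lemma \ref{lem:leaf}(C).

For (B), consider the statement that some minimal representation contains $e\to j$. By Lemma \ref{lem:leaf}(B)--(C), deleting a removable node other than $e$ and $j$ does not change its truth. So we may work on the final set $R$. Suppose a minimal representation on $R$ contains $e\to j$. Its leaves are removable, so they belong to $\{e,j\}$, and $e$ is not a leaf. Thus $j$ is a leaf, and $\bm 0\ne\bm v_e\in S_j=L_j(R)$. Conversely, suppose $j$ is removable and $\bm 0\ne\bm v_e\in L_j(R)$. Extend $\{e\}$ to a basis of $L_j(R)$ in $R-j$, and apply Lemma \ref{lem:leaf}(C).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Part (A), sufficiency.}
In any faithful representation, a parent $e$ of $j$ with $\bm v_e\ne\bm 0$ lies in a basis of $S_j$ contained in $P_j$. So $e\in E_j$ by Lemma \ref{lem:minimal}. If $\bm v_k\ne\bm 0$ and $k\notin E_j$, it follows that $\mathrm U_{kj}=0$ in every faithful representation. Also $\bm v_j-\mathrm U_{kj}\bm v_k\in\spn{E_j-k}$ in each of them, which determines $\mathrm U_{kj}$ when $\bm v_k\notin\spn{E_j-k}$.

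\paragraph{Part (A), necessity.}
If $\bm v_k=\bm 0$, then $k$ is isolated in a minimal representation. Adding $k\to j$ with any coefficient changes neither $\bV$ nor the paths from $\X$. So $\mathrm U_{kj}$ is not identifiable.

Now suppose $k\in E_j$ and $\mathrm U_{kj}$ is identifiable. Then $\theta_{kj}$ has the same nonzero value in all minimal representations. We claim that no move changes the subspace $H=\spn{P_j-k}$.

Consider an exchange of $f$ for $e$ at $j$. We have $f\ne k$, since $k$ must remain a parent. Write $\bm v_e=\sum_{g\in P_j}a_g\bm v_g$, where $a_f\ne0$. The new coefficient of $k$ is $\theta_{kj}-\theta_{fj}a_k/a_f$. Hence $a_k=0$, so $\bm v_e\in H$ and $H$ is unchanged.

Next consider a reversal of $j\to t$. The new coefficient of $k$ in the equation of $j$ is $-\theta_{kt}/\theta_{jt}$, where $\theta_{kt}=0$ if $k\notin P_t$. In the new equation of $t$, the coefficient of $k$ is $\theta_{kt}+\theta_{jt}\theta_{kj}$. The latter is nonzero, because $k\in P_j=P_t'$. Thus $-\theta_{kt}/\theta_{jt}\ne\theta_{kj}$, a contradiction. So no minimal representation admits a reversal of an edge out of $j$. By inverting the move, none admits a reversal of an edge into $j$. All other moves leave $P_j$ unchanged, and the claim follows.

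By Theorem \ref{thm:moves}, $H$ is the same in all minimal representations. Therefore $\spn{E_j-k}\subseteq H$, while $\bm v_k\notin H$.

\paragraph{Part (B).}
Under (F), $\dim\spn T=\rho(T)$ is computed from $\G$ by a maximum flow. Independence, membership in a span and inclusion of spans all reduce to such dimensions. Lemma \ref{lem:minimal} then yields the graph of a minimal representation, and Lemma \ref{lem:leaf}(A) finds the removable nodes from it. For a removable node, the proof of Lemma \ref{lem:leaf}(B) constructs the graph of a minimal representation of $\bV^-$ in polynomially many steps. None of these steps uses the coefficients. Run Proposition \ref{prop:peel}(B) for each pair $(e,j)$, and then check (A).

\paragraph{Part (C).}
The condition says that each $P_j$ is independent and $N(S_j)=A_j$. Suppose it holds. Then $\G$ is minimal. No move applies, since each move needs a node in some $N(S_j)\setminus A_j$. Hence $E_j=P_j$ by Theorem \ref{thm:moves}. Also $\bm v_k\ne\bm 0$ for $k\ne j$, since otherwise $k$ would lie in the independent set $P_j$. Now apply (A).

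Conversely, suppose $\G$ is the only faithful representation. By Lemma \ref{lem:minimal}, it is minimal, and no move applies to it. Suppose $e\in N(S_j)\setminus A_j$. Then $\bm v_e\ne\bm 0$, by (A) if $e$ is primary. If $e$ is a non-descendant of $j$, an exchange applies. Otherwise Lemma \ref{lem:descendant} supplies a move. Either is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:valid}}

Under (A4), each primary parent of $j$ is reached from its own valid IV, which is not in $P_j$. Thus $\rho(P_j)=|P_j|$, and every representation satisfying (F) and (A4) is minimal.

Let $D_j=\{t\ne j:S_t\subseteq S_j\}$. By Lemma \ref{lem:faithful}(ii), the set $N(S_j)\setminus A_j$ has exactly $|D_j|$ nodes. It contains all valid IVs of the members of $D_j$. Hence each $t\in D_j$ has exactly one valid IV $l_t$, and these IVs exhaust the set. Since $A_t\subseteq N(S_j)$ contains no valid IV of another node, $A_t-l_t\subseteq A_j$. Then $t\in P_j$, so $j\notin A_t$ by acyclicity, and $t\lhd j$. Conversely, $t\lhd j$ gives $S_t=\spn{A_t-l_t}\subseteq S_j$. We have shown that
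\begin{equation}\label{eq:flat}
D_j=\{t:t\lhd j\},\qquad N(S_j)=A_j\cup\{l_t:t\lhd j\}.
\end{equation}
In particular, $\lhd$ is transitive.

A reversal of $i\to t$ requires $\bm v_i\in S_t$ and $\bm v_t\in S_i$. By \eqref{eq:flat}, this cannot happen in a representation with the same subspaces $S_1,\ldots,S_p$ as $\G$, since $\G$ would contain a cycle. Exchanges preserve these subspaces. By Theorem \ref{thm:moves}, every minimal representation $\G'$ thus has $S_j'=S_j$ for all $j$. By \eqref{eq:flat} again, a topological order of $\G$ is also one of $\G'$.

Suppose $\G'\ne\G$ satisfies (F) and (A4). In the common order, the first nonzero entry in row $l$ of $\bV$ marks the first target of $X_l$, in both representations. If $X_l$ is valid for $Y_k$, then row $k$ of $(\bI-\bU)^{-1}$ is row $l$ of $\bV$ divided by $\mathrm V_{lk}$. Since $\bU'\ne\bU$, some $X_m$ must be valid for a node $k$ in $\G'$ but invalid in $\G$, where it also targets $k$.

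Let $j\ne k$ be a target of $X_m$ in $\G$. The relation $\bm z^j-\bm z'^j$ is supported in $N(S_j)$, vanishes at $j$, and does not vanish at $m$. By Lemma \ref{lem:faithful}(iii), it is a combination of $\bm z^j$ and the $\bm z^t$ with $t\lhd j$. Only $\bm z^j$ among these involves $j$, so its coefficient is zero. Hence $X_m$ targets some $t\lhd j$. Repeating this step, we move earlier in the order and must stop at $k$. Thus $k\lhd j$, and (A5) fails.

Conversely, let $X_m$ and its target $k$ violate (A5). For each other target $j$, the equation of $k$ expresses $\bm v_{l_k}$ in the basis $P_j$, with a nonzero coefficient on $m$. Exchange $m$ for $l_k$ at each such $j$. The result is a different minimal, hence faithful, representation. In it, $X_m$ is valid for $Y_k$, and all other nodes keep their valid IVs. \qed

\subsection{Proof of Theorem \ref{thm:plurality}}

The argument refines the peeling and sequential steps of \citet{chen2024}. Call a set $R$ of primary nodes \emph{ancestral} if it contains the primary parents of its members. We claim that $k\in R$ has no child in an ancestral set $R$ if and only if some row of $\bV$ has $k$ as its only nonzero position in $R$.

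If $k$ has no child in $R$, it has no descendant in $R$, and any row $l\in\ca(k)$ has this property. Otherwise, let $j$ be the earliest child of $k$ in $R$. Then $k$ is an unmediated parent of $j$ and $\an(j)+j\subseteq R$, so (B2) excludes such a row. This proves the claim.

Starting from all primary nodes, repeatedly delete childless nodes other than $j$. The set that remains is $\an(j)+j$. By the claim, this process depends only on $\bV$, so $\bV$ determines the ancestral relations.

Next, $l\in\ca(k)$ if and only if $\mathrm V_{lk}\ne0$ and row $l$ of $\bV$ is supported on $k$ and its descendants. Indeed, right multiplication by $\bI-\bU$ or its inverse preserves this property of a row, and leaves its $k$th entry unchanged. So $\bV$ determines $\ca(k)$, and $\mathrm V_{lk}=\mathrm W_{lk}$ for $l\in\ca(k)$.

For $k\in\an(j)$, let $M$ be the set of nodes that are descendants of $k$ and ancestors of $j$. The identity $\bV=\bW+\bV\bU$ gives
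\[
\frac{\mathrm V_{lj}-\sum_{i\in M}\mathrm V_{li}\mathrm U_{ij}}{\mathrm V_{lk}}=\mathrm U_{kj}+\frac{\mathrm W_{lj}}{\mathrm W_{lk}},\qquad l\in\ca(k).
\]
By (B3), $\mathrm U_{kj}$ is the unique most frequent value of the left side. Taking $k\in\an(j)$ in reverse topological order identifies column $j$ of $\bU$.

Finally, (A3) clearly implies (B1) and (B3). If row $l$ violates (B2) for $(k,j)$, it vanishes on $\an(k)$, so $\mathrm W_{lk}=\mathrm V_{lk}\ne0$. It also has $\mathrm V_{lj}=0$, which violates (A2). \qed

\subsection{Proof of Theorem \ref{thm:consistency}}

By Lemmas \ref{lem:minimal} and \ref{lem:leaf}, at every stage of Algorithm \ref{alg:peel} the subspaces $S_i$ of a minimal representation have dimension at most $d$. By the proof of Lemma \ref{lem:leaf}(A), the definition of removability may therefore be restricted to independent sets $T$ with $|T|\le d$. For such a set, $\bm v_e\in\spn T$ if and only if $e\in T$ or $T+e$ is dependent. So the algorithm only tests sets of at most $d+1$ nodes, and there are polynomially many for fixed $d$. Since $|\widehat\mu(T)-\mu(T)|\le\delta<\lambda/2$, every test is answered correctly. Proposition \ref{prop:peel}(A) shows that the output is the graph of a minimal representation. Theorem \ref{thm:main}(B), applied to this graph, gives the identifiable effects.

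Let $\bm u$ be the vector of coefficients of $P_j\setminus\X$ in this representation, and assume this set is nonempty. Then $\lambda\|\bm u\|_1\le\|\bV\|_{\max}$, because $\mu(P_j)\ge\lambda$. The objective \eqref{eq:fit} is at most $\delta(1+\|\bm u\|_1)$ at $\bm u$, and hence also at $\widehat{\bm u}$. By the triangle inequality,
\[
(\lambda/2)\|\widehat{\bm u}-\bm u\|_1\le\widehat\mu(P_j)\|\widehat{\bm u}-\bm u\|_1\le2\delta(1+\|\bm u\|_1).
\]
An identifiable effect has its true value in every minimal representation, so the bound follows. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

We encode subset sum as a linear dependence, a device also used by \citet{khachiyan1995}. Let $s_1,\ldots,s_m$ and $t$ be positive integers with $m\ge2$. A \emph{solution} is a set $J$ with $\sum_{k\in J}s_k=t$. Put $M=1+\sum_ks_k$ and $p=m+1$. With $\bm e_k$ the $k$th unit row vector of length $m$, let $\bV$ have the $2m+2$ rows
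\[
a_k:(\bm e_k,\,M),\qquad b_k:(\bm e_k,\,M+s_k),\qquad *:(1,\ldots,1,\,mM+t),\qquad o:(0,\ldots,0,\,1).
\]

Consider a relation with $z_p=0$. If $z_k\neq 0$ for exactly one $k\le m$, its support is $\{k,a_k,b_k,*\}$. If $z_k\ne0$ for several $k\le m$, its support has at least six nodes.

Now consider a relation with $z_p=1$, and write $z_k=-u_k$ for $k\le m$. Its support contains $p$ and $o$. It contains at least two of $k,a_k,b_k$, and exactly two if and only if $u_k\in\{0,M,M+s_k\}$. It omits $*$ if and only if $\sum_ku_k=mM+t$. These conditions together rule out $u_k=0$, by the choice of $M$. So the support has at least $2m+2$ nodes, with equality exactly when $u_k=M+s_k\mathbf 1\{k\in J\}$ for a solution $J$.

It follows that every representation has $|A_k|\ge4$ for $k\le m$ and $|A_p|\ge2m+2$. If a solution exists, the minimal representations thus correspond one-to-one to the solutions $J$, with
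\[
P_k=\{a_k,b_k,*\},\qquad \mathrm U_{kp}=M+s_k\mathbf 1\{k\in J\},\qquad k\le m.
\]
Each satisfies (A2), since the last column of $\bV$ has no zero. Each satisfies (A4), since $o$ is valid for $Y_p$ and one of $a_k,b_k$ is valid for $Y_k$.

For (B), append an item equal to $t$ to a given instance. This item alone is a solution, and there is another if and only if the given instance is solvable. Subset sum is NP-complete, so (B) follows.

For (A), suppose the solution is unique. We verify Lemma \ref{lem:faithful}(iii) for the corresponding representation. Let $\bm z=\sum_jc_j\bm z^j$ and $L=\spn{\supp\bm z}$. If $z_p=0$, then $c_p=0$ and $c_k=z_k$. When $c_k\ne0$, the support contains $k,a_k,b_k$, which span $S_k$.

If $z_p=1$ and $\bm z\ne\bm z^p$, we claim that $\bm v_*\in L$. This is clear if $z_*\ne0$. If $z_*=0$, uniqueness of the solution forces some $u_k\notin\{0,M,M+s_k\}$. Then $k,a_k,b_k$ all lie in the support, and again $\bm v_*\in L$. The support also contains $o$ and two nodes of each triple $\{k,a_k,b_k\}$, so $L=\mathbb R^q$. The case $\bm z=\bm z^p$ is immediate. Hence the representation is faithful. It is the only minimal one, so $\bU$ is identifiable by Theorem \ref{thm:main}(A).

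An algorithm as in (A) would therefore find $J$ in every instance with exactly one solution. The standard reduction from satisfiability to subset sum preserves the number of solutions: use a gate-by-gate encoding in 3-CNF, and give each clause the target digit $4$ and slack items $1$ and $2$. We could thus find, in polynomial time, the satisfying assignment of every formula that has exactly one. By the theorem of \citet{valiant1986}, this implies $\mathrm{NP}=\mathrm{RP}$. \qed

\end{document}
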